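\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\ba}{\mathbb A}
\newcommand{\bb}{\mathbb B}
\newcommand{\bk}{\mathbb K}
\newcommand{\br}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spa}{span}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Absorbing sets and pullback attractors]
{Closed absorbing sets of set-valued processes and their pullback attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
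We give a short proof of a theorem of Coti Zelati and Kalita: a multivalued
process on a metric space has a backward bounded pullback attractor if and only
if it is asymptotically compact and monotonically dissipative. The attractor is
constructed as the intersection of all closed absorbing sets. Minimality and
backward boundedness are then immediate, and one extraction of a subsequence
gives both compactness and attraction. No $\omega$-limit sets are needed, and no
continuity or strictness is assumed. The equivalent existence criteria and the
invariance theorems are recovered from the same construction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent When solutions of a nonautonomous evolution problem
\[
u_t=G(t,u),\qquad u(\tau)=x\in X,
\]
exist globally but need not be unique, the states that can be reached at time
$t\geq\tau$ form a set $U(t,\tau;x)$. The pullback attractor describes these sets
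as the initial time $\tau$ recedes to $-\infty$. We refer to \cite{Hale,Temam}
for the autonomous theory, to \cite{CLR} for the nonautonomous one, and to
\cite{MV} for systems without uniqueness.

Chepyzhov, Conti and Pata \cite{CCP1} showed that the existence of attractors
has nothing to do with continuity, once invariance is replaced by minimality in
the definition; see also \cite{CCP2,CPT,CZ}. For multivalued processes, possibly
non-strict, Coti Zelati and Kalita \cite[Theorem 3.5]{CZK} proved that a backward
bounded pullback attractor exists exactly when the process is asymptotically
compact and monotonically dissipative. Continuous single-valued processes had
been treated in \cite{Luk,CCLR}.

The usual way to such a theorem passes through $\omega$-limit sets; see the
survey \cite{Zelik}. In \cite{CZK}, these sets are first described by sequences,
and three separate appeals to asymptotic compactness show that they are
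nonempty, compact and attracting. An iterated limit then transfers attraction
from the absorbing set to all bounded sets, and minimality comes from a further
theorem on the closed union of all $\omega$-limit sets. The constructions in
\cite{CCP2,CPT,CK,CS} also start from $\omega$-limit sets or from sets of limit
points of trajectories.

In this article, the attractor at time $t$ is instead the intersection of all
closed sets that absorb at time $t$. It is minimal by construction, and it is
bounded because some absorbing set is. Moreover, the image of an absorbing set
under the process is again absorbing. Thus there are countably many absorbing
sets to which asymptotic compactness applies directly, and one application
finishes the proof. The sequential description, the transfer of attraction and
the separate minimality theorem all drop out.

The theorem is that of \cite{CZK}, and the ingredients are classical; our
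contribution is the shorter argument. The closest precedent we know is in
\cite[Section 3]{CCP2}, where closed absorbing neighborhoods of finite sets are
intersected to produce a compact attracting set in a complete space. The
attractor itself is found there in a separate step, as a set of limit points.
Approximating the $n$-th term of a sequence within $1/n$, as we do below, is the
standard device for proving compactness of limit sets. In topological language,
our intersection is the adherence of the filter of absorbing sets, and the
compactness argument is of the kind used for compactoid filters \cite{DGL,CO} and
for nets of sets \cite{Nish}. No result from these works is assumed.

\subsection{Plan of the article}
Section \ref{sec:proc} fixes the terminology and introduces the intersection.
The main result is Theorem \ref{thm:main} in Section \ref{sec:attr}, and its
proof relies only on Lemma \ref{lem:basic}. The rest of that section derives the
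equivalent conditions of \cite[Theorems 3.9 and 3.10]{CZK}. Section
\ref{sec:inv} deals with invariance.

\section{Multivalued processes and absorbing sets}\label{sec:proc}

\noindent Throughout, $(X,\varrho)$ is a nonempty metric space, complete only
when we say so, and $\cB(X)$ is the collection of its nonempty bounded subsets.
We write
\[
\dist(x,C)=\inf_{y\in C}\varrho(x,y),\qquad
\dist(B,C)=\sup_{x\in B}\dist(x,C),
\]
and $N_\eps(C)$ stands for the closed set $\{x\in X:\dist(x,C)\leq\eps\}$. The
notions defined next are those of \cite{CZK}.

\begin{definition}
An \emph{m-process} $U$ assigns a nonempty set $U(t,\tau;x)\subset X$ to all
$t\geq\tau$ and $x\in X$, in such a way that $U(t,t;x)=\{x\}$ and
\begin{equation}\label{eq:proc}
U(t,\tau;x)\subset U(t,s;U(s,\tau;x)),\qquad t\geq s\geq\tau.
\end{equation}
Here $U(t,s;B)=\bigcup_{y\in B}U(t,s;y)$. If \eqref{eq:proc} is always an
equality, $U$ is \emph{strict}.
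\end{definition}

\begin{definition}
An m-process $U$ is (pullback) \emph{asymptotically compact} if every sequence
$\xi_n\in U(t,\tau_n;B)$, where $t\in\br$, $B\in\cB(X)$ and $\tau_n\to-\infty$,
has a convergent subsequence.
\end{definition}

\begin{definition}
A set $D\subset X$ \emph{absorbs at time $t$} if, for each $B\in\cB(X)$, the
inclusion $U(t,\tau;B)\subset D$ holds for all sufficiently negative $\tau$. A
set $C\subset X$ \emph{attracts at time $t$} if
\[
\lim_{\tau\to-\infty}\dist(U(t,\tau;B),C)=0,\qquad\forall B\in\cB(X),
\]
that is, if $N_\eps(C)$ absorbs at time $t$ for every $\eps>0$.
\end{definition}

\begin{definition}
A \emph{nonautonomous set} is a family $\bk=\{K(t):t\in\br\}$ of subsets of $X$.
It is closed, or compact, when each $K(t)$ is. It is \emph{backward bounded} when
$\bigcup_{s\leq t}K(s)$ is bounded for each $t$, and \emph{pullback attracting}
when $K(t)$ attracts at time $t$ for each $t$. The \emph{pullback attractor} is a
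compact pullback attracting nonautonomous set which is contained, at each time,
in every closed pullback attracting one.
\end{definition}

\subsection{The intersection of the closed absorbing sets}
Given an m-process $U$, we define $\ba=\{A(t):t\in\br\}$ by
\begin{equation}\label{eq:A}
A(t)=\bigcap\big\{F\subset X: F\text{ is closed and absorbs at time }t\big\}.
\end{equation}
At this stage $A(t)$ could be empty.

\begin{lemma}\label{lem:basic}
Let $U$ be an m-process and $s\leq t$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} If $D$ absorbs at time $s$, then $U(t,s;D)$ absorbs at time $t$.
In particular, $A(t)\subset\overline{U(t,s;D)}$.
\item\label{b} If $C$ is closed and attracts at time $t$, then $A(t)\subset C$.
\item\label{c} If $K\subset X$ is compact and $\dist(\xi_n,K)\to0$, then a
subsequence of $\xi_n$ converges to a point of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
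For \ref{a}, if $B\in\cB(X)$ and $\tau$ is sufficiently negative, then
\[
U(t,\tau;B)\subset U(t,s;U(s,\tau;B))\subset U(t,s;D).
\]
For \ref{b}, each $N_\eps(C)$ occurs in \eqref{eq:A}, so that
$A(t)\subset\bigcap_{\eps>0}N_\eps(C)=C$. For \ref{c}, take a point
$\eta_n\in K$ nearest to $\xi_n$, and a subsequence along which $\eta_n$
converges.
\end{proof}

\begin{remark}\label{rem:only}
Absorbing sets attract, so by \ref{b} the set $A(t)$ is also the intersection of
all closed sets that attract at time $t$. Hence the pullback attractor, whenever
it exists, is $\ba$.
\end{remark}

\section{Attractors of dissipative m-processes}\label{sec:attr}

\subsection{The existence theorem}
We recall the relevant form of dissipativity and pass at once to the main result.

\begin{definition}
An m-process $U$ is \emph{dissipative} if there is a family
$\bb_0=\{B_0(t):t\in\br\}$ of bounded sets such that $B_0(t)$ absorbs at time
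$t$ for each $t$. It is \emph{monotonically dissipative} if the family can be
chosen with $B_0(s)\subset B_0(t)$ for $s\leq t$.
\end{definition}

\begin{theorem}\label{thm:main}
An m-process $U$ on a metric space has a unique backward bounded pullback
attractor if and only if it is asymptotically compact and monotonically
dissipative. The attractor is given by \eqref{eq:A}.
\end{theorem}

\begin{proof}
We begin with sufficiency. Fix $t\in\br$ and consider the nonempty sets
\[
D_n=U(t,t-n;B_0(t)),\qquad n\geq1.
\]
By monotonicity, $B_0(t)$ absorbs at every time $s\leq t$. So, by Lemma
\ref{lem:basic}\ref{a}, each $D_n$ absorbs at time $t$ and
$A(t)\subset\overline{D_n}$. We claim that
\begin{equation}\label{eq:key}
\text{every sequence }x_n\in\overline{D_n}\text{ has a subsequence with limit in }A(t).
\end{equation}
Indeed, pick $\xi_n\in D_n$ with $\varrho(x_n,\xi_n)<1/n$. By asymptotic
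compactness, $\xi_n$, and with it $x_n$, converges to some $x$ along a
subsequence. Since $B_0(t)$ is bounded, any closed set that absorbs at time $t$
contains $\xi_n$ for all large $n$, and therefore contains $x$. This says that
$x\in A(t)$.

By \eqref{eq:key}, $A(t)$ is nonempty, and it is compact because it lies in
every $\overline{D_n}$. Given $\eps>0$, the set $N_\eps(A(t))$ contains some
$D_n$, since otherwise points $x_n\in D_n\setminus N_\eps(A(t))$ would violate
\eqref{eq:key}. As $D_n$ absorbs at time $t$, so does $N_\eps(A(t))$. Thus $\ba$
is pullback attracting. Lemma \ref{lem:basic}\ref{b} gives minimality, and
hence uniqueness. Finally, for $s\leq t$ the closed bounded set
$\overline{B_0(t)}$ absorbs at time $s$, so it contains $A(s)$. This is backward
boundedness.

For necessity we argue as in \cite{CZK}. Let $\bk$ be a backward bounded
pullback attractor. The sets $B_0(t)=N_1\big(\bigcup_{s\leq t}K(s)\big)$ are
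bounded, increase with $t$, and absorb at time $t$. If $B\in\cB(X)$,
$\tau_n\to-\infty$ and $\xi_n\in U(t,\tau_n;B)$, then $\dist(\xi_n,K(t))\to0$,
and Lemma \ref{lem:basic}\ref{c} provides a convergent subsequence.
\end{proof}

\begin{remark}
Applying \eqref{eq:key} to constant sequences, we obtain
\[
A(t)=\bigcap_{n\geq1}\overline{U(t,t-n;B_0(t))}.
\]
Such a formula is familiar for a semigroup with a positively invariant absorbing
set \cite{Hale,Temam}. Here the sets on the right need not be nested.
\end{remark}

Monotonicity serves only to make one bounded set absorb at all earlier times. It
cannot be dropped, even for single-valued processes.

\begin{example}
Let $X=\ell^2$, with its standard basis $\{e_k\}_{k\geq1}$, and put
$\gamma_k(t)=\min\{k,1+|t|\}\,e_k$. A strict process is defined by setting, for
$t>\tau$,
\[
U(t,\tau;x)=\begin{cases}
\{\gamma_k(t)\}&\text{if }x=\gamma_k(\tau)\text{ for some }k,\\
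\{0\}&\text{otherwise}.
\end{cases}
\]

\noindent$\diamond$ \textbf{$U$ is dissipative:} the closed ball of radius
$1+|t|$ about $0$ absorbs at time $t$.

\medskip

\noindent$\diamond$ \textbf{$U$ is asymptotically compact:} if $\|x\|\leq R$ and
$\tau<\min\{t,-R\}$, then $U(t,\tau;x)$ lies in the finite set
$\{0\}\cup\{\gamma_k(t):k\leq R\}$.

\medskip

\noindent$\diamond$ \textbf{$U$ has no pullback attractor:} each $\gamma_k(\br)$
is bounded, so every set that absorbs at time $t$ contains all the points
$\gamma_k(t)$. These are at mutual distance at least $\sqrt2$, and hence $A(t)$
is not compact.
\end{example}

\subsection{Other forms of the compactness condition}
For $B\in\cB(X)$ and $\tau\leq t$, write
\[
T(t,\tau;B)=\bigcup_{s\leq\tau}U(t,s;B),\qquad
\omega(t,B)=\bigcap_{\tau\leq t}\overline{T(t,\tau;B)}.
\]
Let $\kappa(C)\in[0,\infty]$ be the infimum of those $\delta>0$ for which
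finitely many balls of diameter less than $\delta$ cover $C$. The m-process is
\emph{pullback $\omega$-limit compact} if $\kappa(T(t,\tau;B))\to0$ as
$\tau\to-\infty$, for all $t$ and $B$. When $X$ is a Banach space, it is
\emph{pullback flattening} if for all $t$, $B$ and $\eps>0$ there are
$\tau\leq t$, a finite dimensional subspace $E$ and a map $P_E:X\to E$ which is
bounded on $T(t,\tau;B)$ and satisfies $\|x-P_Ex\|\leq\eps$ there. These
conditions go back to \cite{MWZ}. As in \cite{CZK}, the map $P_E$ is not required
to be linear or continuous.

\begin{theorem}\label{thm:equiv}
Let $U$ be a monotonically dissipative m-process on a complete metric space $X$,
with increasing absorbing family $\bb_0$. Each of the conditions below implies
the others.
\begin{enumerate}[label=\rm(\arabic*)]
\item $U$ is asymptotically compact.
\item For each $t$, the set $\omega(t,B_0(t))$ is nonempty and compact, and
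\[
\lim_{\tau\to-\infty}\dist\big(U(t,\tau;B_0(t)),\omega(t,B_0(t))\big)=0.
\]
\item $U$ is pullback $\omega$-limit compact.
\item $U$ has a backward bounded pullback attractor.
\end{enumerate}
If $X$ is a Banach space, they are also equivalent to
\begin{enumerate}[label=\rm(\arabic*),start=5]
\item $U$ is pullback flattening.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (1) $\Leftrightarrow$ (4), and we keep the notation
of its proof.

\medskip

\noindent (2) $\Rightarrow$ (4). In that proof, asymptotic compactness was
applied only to sequences $\xi_n\in D_n$. Under (2), these have convergent
subsequences by Lemma \ref{lem:basic}\ref{c}.

\medskip

\noindent (4) $\Rightarrow$ (2). Every closed set that absorbs at time $t$
contains one of the sets $\overline{T(t,\tau;B_0(t))}$, and each of these
contains some $\overline{D_n}$, hence $A(t)$. Therefore $\omega(t,B_0(t))=A(t)$.

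\medskip

\noindent (4) $\Rightarrow$ (3) and (5). Cover $A(t)$ by $N_\eps(M)$ with $M$
finite. For sufficiently negative $\tau$,
\[
T(t,\tau;B)\subset N_\eps(A(t))\subset N_{2\eps}(M).
\]
Since $\eps>0$ is arbitrary, (3) follows. For (5), take $E=\spa M$ and let $P_Ex$
be a point of $M$ nearest to $x$.

\medskip

\noindent (5) $\Rightarrow$ (3). The bounded subset $P_E(T(t,\tau;B))$ of $E$
lies in $N_\eps(M)$ for some finite $M$, so $T(t,\tau;B)\subset N_{2\eps}(M)$.
The same then holds for all smaller $\tau$.

\medskip

\noindent (3) $\Rightarrow$ (1). Let $\xi_n\in U(t,\tau_n;B)$ with
$\tau_n\to-\infty$. Each $T(t,\tau;B)$ contains all but finitely many $\xi_n$, so
the sequence is totally bounded. By completeness, it has a convergent
subsequence.
\end{proof}

\begin{remark}
Completeness enters only in the last implication. The uniform convexity assumed
in \cite[Theorem 3.10]{CZK} is not needed.
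\end{remark}

\section{Invariance of the attractor}\label{sec:inv}

\noindent We now recover the results of \cite[Section 4]{CZK}. Closed graph
conditions were brought into the theory in \cite{PZ} and weakened in \cite{CCP1}.

\begin{definition}
The map $U(t,s;\cdot)$ has \emph{closed graph} if $y_n\to y$ and
$U(t,s;y_n)\ni x_n\to x$ imply $x\in U(t,s;y)$. Given $t_\star>0$, the m-process
is \emph{$t_\star$-closed} if $U(t,t-t_\star;\cdot)$ has closed graph for every
$t$. It is \emph{closed} if this holds for all $t_\star>0$.
\end{definition}

\subsection{Non-strict processes}
Negative invariance needs no hypothesis of dissipativity or backward
boundedness beyond the existence of the attractor.

\begin{proposition}\label{prop:neg}
Suppose that $U$ has a pullback attractor $\ba$. If $s\leq t$ and $U(t,s;\cdot)$
has closed graph, then $A(t)\subset U(t,s;A(s))$. In particular, this inclusion
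holds for all $s\leq t$ when $U$ is closed.
\end{proposition}

\begin{proof}
By Remark \ref{rem:only}, the attractor is given by \eqref{eq:A}. Let
$x\in A(t)$. Since $N_{1/n}(A(s))$ absorbs at time $s$, Lemma
\ref{lem:basic}\ref{a} gives $y_n\in N_{1/n}(A(s))$ and $x_n\in U(t,s;y_n)$ with
$\varrho(x_n,x)<1/n$. By Lemma \ref{lem:basic}\ref{c}, a subsequence of $y_n$
converges to some $y\in A(s)$. The graph being closed, $x\in U(t,s;y)$.
\end{proof}

\subsection{Strict processes}
The last step is the iteration of \cite[Proposition 4.3]{CZK}, which we include
for completeness.

\begin{proposition}\label{prop:strict}
Let $U$ be strict, with a backward bounded pullback attractor $\ba$. If, for some
$t_\star>0$, we have $A(t)\subset U(t,t-t_\star;A(t-t_\star))$ for all $t$, then
$A(t)=U(t,s;A(s))$ for all $s\leq t$.
\end{proposition}

\begin{proof}
Strictness and induction give
\begin{equation}\label{eq:iter}
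A(t)\subset U(t,t-nt_\star;A(t-nt_\star)),\qquad\forall t\in\br,\ n\geq1.
\end{equation}
Let $s\leq t$ and $B=\bigcup_{r\leq s}A(r)\in\cB(X)$. By \eqref{eq:iter} at time
$s$ and strictness, $U(t,s;A(s))\subset U(t,s-nt_\star;B)$ for every $n$. Thus
$U(t,s;A(s))$ lies in every set that absorbs at time $t$, and so in $A(t)$.
Conversely, choose $r=t-nt_\star\leq s$. By \eqref{eq:iter}, and by the inclusion
just proved for the pair $r\leq s$,
\[
A(t)\subset U(t,s;U(s,r;A(r)))\subset U(t,s;A(s)).\qedhere
\]
\end{proof}

Theorem \ref{thm:main} and the two propositions together give the following.

\begin{corollary}
A strict m-process which is $t_\star$-closed, asymptotically compact and
monotonically dissipative has a backward bounded pullback attractor $\ba$, and
$A(t)=U(t,s;A(s))$ for all $s\leq t$.
\end{corollary}

\end{document}
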